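# CAPACITY OF A HYPERBOLIC POLYGON WITH PRESCRIBED AREA OR PERIMETER

Claude

*Autonomous unpublished manuscript*

*It is proved that, among the hyperbolic polygons in the unit disk with at most $n$ sides and a given hyperbolic area, the regular $n$-gon alone has the least conformal capacity. Convexity is not assumed. If the perimeter is given instead, the regular $n$-gon alone has the greatest capacity. This settles two conjectures of Nasser and Vuorinen. The Solynin–Zalgaller inequality for logarithmic capacity is a limiting case of the first result. Bibliography: 11 titles.*

Let $\mathbf D$ be the unit disk with the hyperbolic metric $2|dz|/(1-|z|^2)$. A *polygon* is a compact set $P\subset\mathbf D$ bounded by a Jordan curve made of finitely many geodesic segments. Its capacity is

$$\operatorname{cap}P=\iint_{\mathbf D\setminus P}|\nabla u|^2\,dxdy,$$

where $u$ is continuous in $\overline{\mathbf D}$, harmonic in $\mathbf D\setminus P$, equal to 1 on $P$, and equal to 0 on $\partial\mathbf D$. Suppose that $P$ has at most $n$ sides. Let $P_*$ be the regular $n$-gon with the same hyperbolic area, and let $P^*$ be the one with the same hyperbolic perimeter. Our purpose is to prove that

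$$\operatorname{cap}P_*\le\operatorname{cap}P\le\operatorname{cap}P^*.\tag{1}$$

On the basis of computations, Nasser and Vuorinen [1] conjectured the left inequality for triangles, suggesting that it persists for other polygons, and the right inequality for all $n$. We know of no earlier proof of the left inequality, even for $n=3$. Its Euclidean counterpart, for logarithmic capacity, was conjectured by Pólya and Szegő [2] and proved by Solynin and Zalgaller [3]. The Euclidean counterpart of the right inequality is due to Solynin (see [4] and [3, §1]). The conformal radius of hyperbolic polygons was treated in [5]. The Euclidean problems on torsional rigidity and principal frequency were solved recently in [6–8].

The left inequality is our main result. For it we keep the plan of [3]: attach to the sides triangles whose areas are proportional to their apex angles, pass to isosceles triangles, and use convexity in the angle. In [3], the last two steps rest on a formula for the reduced module in terms of the gamma function. Here the exterior pieces are circular quadrilaterals, for which no such formula is available. In §1, we estimate their modules by means of the maximum principle and a second variation. In §2, we construct the required triangles in the hyperbolic plane. In §3, we prove (1) with the cases of equality, using Dubinin's dissymmetrization [9] for the right inequality.

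## §1. The module of a cell

Lines, triangles, lengths, and areas are hyperbolic unless stated otherwise. Fix $\mu>1$. Consider a triangle $T$ with apex $O$, apex angle $\theta$, and area $(\mu-1)\theta$. Write its base angles as $\pi/2-\psi_1$ and $\pi/2-\psi_2$. Then $\gamma:=\psi_1+\psi_2=\mu\theta<\pi$, and the law of cosines gives the length $\ell$ of the base:

$$(\cosh\ell-1)\cos\psi_1\cos\psi_2=\cos\theta-\cos\gamma.\tag{2}$$

Removing $T$ from the open infinite sector at $O$ spanned by $T$, we obtain a convex domain $E$, called a *cell of angle $\theta$*. It is bounded by the base, two rays (the *walls*), and an arc of $\partial\mathbf D$. The cell is *symmetric* if $\psi_1=\psi_2$.

Let $\operatorname{cap}E$ be the least Dirichlet integral over $E$ of a function equal to 1 on the base and to 0 on the arc. The module $M=1/\operatorname{cap}E$ is the least Dirichlet integral of a function equal to 0 on the first wall and to 1 on the second. The minimizer $V$ of the latter problem is the real part of a conformal map $F$ onto a rectangle. We denote by $h$ the length of the gradient of $V$ in the hyperbolic metric. The same notation is used for a half of a symmetric cell.

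Place $O$ at the origin. In the coordinates $\arg z$ and $-\log|z|$, possibly multiplied by a common factor, a cell has the form $\{0<x<x_0,\ 0<y<Y(x)\}$, and the graph of $Y$ is the base. Put

$$W=V_x^2+V_y^2,\qquad w(x)=W(x,Y(x)).$$

The function $V$ extends by reflection across the sides and the right-angled corners. At distance $d$ from a base vertex where the cell has angle $\pi/2+\psi$, we have

$$W=O(d^{-\sigma}),\qquad \nabla W=O(d^{-\sigma-1}),\qquad \sigma=\frac{2\psi}{\pi/2+\psi}<1.\tag{3}$$

The field $J=(-2V_xV_y,\ V_x^2-V_y^2)$ has zero divergence and is tangent to the walls. Its flux through the base is $w\,dx$. By (3), the corners contribute nothing to the divergence theorem, so

$$\int W(x,0)\,dx=\int w\,dx.\tag{4}$$

Suppose that $Y=Y(x,t)$ depends smoothly on a parameter. Stretching the vertical segments shows that $M(t)$ is continuous. The stretching carries the minimizer for $t_0$ to a competitor for $t$, whose Dirichlet integral $\overline M(t)$ satisfies Hadamard's formula:

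$$M\le\overline M,\quad M(t_0)=\overline M(t_0),\quad \overline M{}'(t_0)=\iint J\cdot\nabla\frac{yY_t}{Y}\,dxdy=\int wY_t\,dx.\tag{5}$$

**Lemma 1.** *Among the cells of a given angle $\theta$, the symmetric cell alone has the least capacity.*

*Proof.* Keep the sector at $O$ fixed, and let $\psi_1=\gamma/2-t$, $\psi_2=\gamma/2+t$, where $t\ge0$. Let $s$ be arc length on the base, measured from its midpoint toward the second vertex. The outward normal velocity of the base is a Jacobi field $B_1\cosh s+B_2\sinh s$. The area of $T$ is constant, so $B_1=0$. The hyperbolic cosine of the distance from $O$ to the second vertex is

$$\frac{\sin\gamma+(\cos\theta-\cos\gamma)\tan\psi_2}{\sin\theta}.$$

It has positive derivative, so $B_2>0$. Thus (5) becomes

$$\overline M{}'(t_0)=-B_2\int h^2\sinh s\,ds.$$

It suffices to show that this integral is positive for each $t_0>0$. Indeed, then $M(t)<M(t_0)$ for $t$ slightly greater than $t_0$, and the continuous function $M$ is strictly decreasing.

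Map the cell by $F$ onto the rectangle $|\xi|<1/2$, $0<\eta<M$, so that the base goes to $\eta=0$ and the second wall to $\xi=1/2$. Let $e^U$ be the density of the transplanted hyperbolic metric of $\mathbf D$. Then $\Delta U=e^{2U}$ and $h=e^{-U}$. Since reflections in lines are isometries, $U$ extends evenly across the lower and lateral sides. At the upper side, $U+\log(M-\eta)\to0$ uniformly. At distance $d$ from the $j$th lower corner, $U=(2\psi_j/\pi)\log d+O(1)$.

In the right half of the rectangle, consider $D=U(\xi,\eta)-U(-\xi,\eta)$. It vanishes on $\xi=0$ and on $\eta=M$, and it tends to $-\infty$ at $(1/2,0)$. It extends evenly across the other two sides, and $\Delta D>0$ wherever $D>0$. Hence $D\le0$.

On the base, $ds=e^Ud\xi$. For $0<\xi<1/2$, we therefore have

$$s(\xi)+s(-\xi)=\int_\xi^{1/2}\bigl(e^{U(-\tau,0)}-e^{U(\tau,0)}\bigr)\,d\tau>0.$$

In particular, $s(\xi)>0$. It follows that

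$$\int h^2\sinh s\,ds=\int_{-1/2}^{1/2}e^{-U}\sinh s\,d\xi\ge\int_0^{1/2}e^{-U(-\xi,0)}\bigl(\sinh s(\xi)+\sinh s(-\xi)\bigr)\,d\xi>0.$$

This proves the lemma.

For the rest of this section, we consider a half of the symmetric cell of angle $2\alpha$. Its first wall lies on the axis of symmetry. Put $\psi=\mu\alpha<\pi/2$, and let $\sigma$ be as in (3). Let $H$ be the altitude of the triangle, $S$ the length of half its base, and $s\in[0,S]$ the distance along the base from the axis.

**Lemma 2.** *The function $h^2(\sinh^2S-\sinh^2s)^\sigma$ is nondecreasing along the base.*

*Proof.* We use the strip $|\operatorname{Im}\zeta|<\pi/2$ as a model of the hyperbolic plane. Let the base be $[0,S]$ and the first wall $[0,i\pi/2]$. The second wall is given by

$$e^{\zeta-S}=\frac{i(\sin\psi+e^{-i\phi})}{\cos\psi},\qquad 0<\phi<\frac\pi2+\psi.$$

Its upward tangent has the direction of $i/(1+e^{i\phi}\sin\psi)$. Thus the bounded harmonic function $\arg F'$ equals

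$$\vartheta(\phi)=\arg(1+e^{i\phi}\sin\psi)$$

on this wall and vanishes on the other three sides. The derivative

$$\vartheta'(\phi)=\frac12-\frac{\cos^2\psi}{2|1+e^{i\phi}\sin\psi|^2}$$

decreases, while $\vartheta(0)=0$ and $\vartheta(\pi/2+\psi)=\psi$. Hence $\vartheta(\phi)\ge\sigma\phi/2$.

The function

$$G(\zeta)=\sinh^2S-\sinh^2\zeta=\tfrac14e^{2S}\bigl(1-e^{2(\zeta-S)}\bigr)\bigl(1-e^{-2(\zeta+S)}\bigr)$$

is positive on those three sides. Its last factor has nonnegative argument, and on the second wall

$$1-e^{2(\zeta-S)}=2e^{-i\phi}\,\frac{\cos\phi+\sin\psi}{\cos^2\psi}.$$

Therefore $\arg G\ge-\phi$ there. By the maximum principle, $\arg(F'G^{\sigma/2})\ge0$ throughout the half-cell. This argument vanishes on the base, so the Cauchy–Riemann equations show that $|F'G^{\sigma/2}|$ is nondecreasing along it. Since $h=|F'|$ on the base, the lemma follows.

Let $\rho=\rho(x,\alpha)$ be the value of $-\log|z|$ at the point of the base with polar angle $\varphi=\alpha x$, $0\le x\le1$. The formulas for a right triangle give

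$$\begin{gathered}
\cosh H=\frac{\sin\psi}{\sin\alpha},\qquad \cosh S=\frac{\cos\alpha}{\cos\psi},\qquad \tanh s=\sinh H\tan\varphi,\\
\cosh\rho=\coth H\cos\varphi,\qquad \coth\rho=\cosh H\cosh s,\qquad \rho(1,\alpha)=\frac12\log\frac{\sin(\psi+\alpha)}{\sin(\psi-\alpha)}.
\end{gathered}\tag{6}$$

We represent the half-cell as $\{0<x<1,\ 0<y<Y\}$ with $Y=\rho/\alpha$. Then $W=\alpha^2h^2/\sinh^2(\alpha y)$. A dot denotes differentiation in $\alpha$ with $x$ and $\mu$ fixed.

**Lemma 3.** *For $0<\alpha<\pi/(2\mu)$, we have $\int_0^1w\ddot\rho\,dx<0$.*

*Proof.* Put

$$g(y)=y\cot y,\qquad \delta=g(\alpha)-g(\psi)>0,\qquad t=\frac{\sinh s}{\sinh S}.$$

By (6), the function $\kappa=\log\coth H$ satisfies $\alpha\dot\kappa=\delta/\sinh^2H$. Differentiating $\log\cosh\rho=\kappa+\log\cos\alpha x$ twice, we get $\alpha^2\ddot\rho\tanh\rho=\alpha^2\ddot\kappa-N$, where

$$N=\frac{\varphi^2}{\cos^2\varphi}+\frac{(\alpha\dot\kappa-\varphi\tan\varphi)^2}{\sinh^2\rho}=\frac{\delta^2+(g(\varphi)-\delta)^2\sinh^2s}{\sinh^2H\cos^2\varphi}.$$

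Formulas (6) also give $d\varphi/\sinh^2\rho=\sinh H\,ds$. Hence $w\coth\rho\,dx$ is a constant multiple of $h^2dt$. We must therefore show that the mean of $N$ with respect to $h^2dt$ exceeds $\alpha^2\ddot\kappa$.

We abbreviate

$$a=\cos\alpha,\quad c=\cos\psi,\quad X=\sin^2\alpha,\quad p=\frac{\psi}{\sin\psi},\quad b=\frac{2\psi}{\pi},$$

$$q=\frac c{a+c}<\frac12,\qquad j=\frac{\delta}{p(a-c)},\qquad \beta=j^2(1-2q).$$

Since $g(\varphi)-\delta\ge g(\psi)=pc$ and $\tan\varphi\ge t\tan\alpha$, we have

$$N\ge N_1(t):=p^2X(1+t^2\tan^2\alpha)(\beta+t^2),$$

with equality at $t=1$. Let $\langle\cdot\rangle$ be the mean over $[0,1]$ with weight $(1-t^2)^{-\sigma}$. The function $N_1$ increases. By Lemma 2 and Chebyshev's integral inequality, it suffices to prove

$$\langle N_1\rangle>\alpha^2\ddot\kappa.\tag{7}$$

Euler's beta integral gives

$$\varepsilon:=\langle1-t^2\rangle=\frac{2(1-b)}{3-b},\qquad \langle1-t^4\rangle=\varepsilon+\frac{\varepsilon}{5-2\sigma}\le\frac43\varepsilon.$$

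Consequently,

$$N_1(1)-\langle N_1\rangle\le\varepsilon\,p^2\tan^2\alpha\,(1+X/3+X\beta).\tag{8}$$

Next, put $p_\pm=(\psi\pm\alpha)/\sin(\psi\pm\alpha)$. The addition formulas yield

$$p_+-p_-=\frac{2jp\sin\alpha\sin\psi}{a+c},\qquad p_++p_-=\frac{2p}{a}(1-Xjq).$$

By the last formula in (6),

$$N_1(1)-\alpha^2\ddot\kappa=-\alpha^2\ddot\rho\tanh\rho\,\Big|_{x=1}=\frac{\tan\alpha}{2\tan\psi}(p_+^2-p_-^2)=2p^2\tan^2\alpha\;jq(1-Xjq).\tag{9}$$

In view of (8) and (9), inequality (7) follows from

$$\Phi(j):=\frac{2jq(1-Xjq)}{1+X/3+Xj^2(1-2q)}>\varepsilon.\tag{10}$$

We first locate $j$. Since $g(\alpha)\le pa$, we have $j\le1$. The derivative of $g(y)$ with respect to $\cos y$ is $(y-\sin y\cos y)/\sin^3y$. It increases with $y$, because its numerator and denominator vanish at 0 and their derivatives have the increasing ratio $2/(3\cos y)$. Comparing difference quotients over $[\alpha,\psi]$ and $[0,\psi]$, we obtain

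$$j\ge j_0:=\frac{1-g(\psi)}{p(1-c)}.$$

The classical inequality $3\sin\psi\le\psi(2+\cos\psi)$ shows that $j_0\le2/3$.

For fixed $X$ and $q$, the function $\Phi$ is nondecreasing on $(0,1]$, since

$$\frac{j\Phi'(j)}{\Phi(j)}\ge1-\frac q{1-q}-\frac{2(1-2q)}{1+(1-2q)}=0.$$

Hence

$$\Phi(j)\ge\Phi(j_0)\ge\frac{2j_0c\,(1-X/3)}{a(1+7X/9)+c(1-X/9)}.\tag{11}$$

Put $\tau=\sin\alpha$ and $B=(1-X/3)(1+\tau/3)$. Then

$$B-(1-X/9)=\tfrac19\tau(3-2\tau-\tau^2)\ge0.$$

Using $a\le1-X/2-X^2/8$, we also find

$$B-a(1+7X/9)\ge\frac{\tau}{72}(24-44\tau-8\tau^2+37\tau^3)\ge\frac\tau{72}(12+12+33\tau^3-48\tau)>0.$$

The last step is the inequality between the arithmetic and geometric means. Thus the denominator in (11) is less than $(1+c)B$, and

$$\Phi(j)>\frac{2j_0c}{(1+c)(1+\tau/3)}=\frac{2g(\psi)(1-g(\psi))}{\psi^2(1+\tau/3)}.$$

The function $(1-g(\psi))/\psi^2=\sum_{k\ge1}2/(\pi^2k^2-\psi^2)$ increases from $1/3$ to $4/\pi^2$ on $(0,\pi/2)$. It is therefore at least $1/3$, and $g(\psi)\ge1-b^2$. Also, the product formula for the cosine gives

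$$\tau\le\sin\psi=\cos\frac{\pi(1-b)}2\le b(2-b),$$

so that $1+\tau/3\le(1+b)(3-b)/3$. Altogether,

$$\Phi(j)>\frac{2(1-b^2)}{(1+b)(3-b)}=\varepsilon.$$

This is (10), and the lemma follows.

**Theorem 1.** *Let $C(\theta)$ be the capacity of the symmetric cell of angle $\theta$, and put $C(0)=0$. Then $C$ is strictly increasing and strictly convex on $[0,\pi/\mu)$.*

*Proof.* Let $M(\alpha)$ be the module of the half-cell, and put $m(\alpha)=\alpha M(\alpha)$. Then $C(2\alpha)=2\alpha/m(\alpha)$. We show that $m$ is strictly concave. As in Marcus's radial averaging [10], we move the boundary along vertical lines in logarithmic coordinates.

Fix $\alpha_0$, and let $V$, $W$, $w$, and $Y_0$ correspond to this value. Put

$$d(\alpha)=Y(1,\alpha)-Y_0(1),\qquad \xi(x,\alpha)=Y(x,\alpha)-Y_0(x)-d(\alpha).$$

After a vertical translation, the half-cell for $\alpha$ becomes

$$0<x<1,\qquad -d<y<Y_0(x)+\xi.$$

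The function $\xi$ and its derivatives in $\alpha$ are $O(1-x)$. For $\alpha$ near $\alpha_0$, the reflected function $V$ is therefore defined on this domain, and it equals 0 and 1 on the vertical sides. Let $\overline M(\alpha)$ be its Dirichlet integral. Then $M\le\overline M$, with equality at $\alpha_0$.

By (3), we may differentiate $\overline M$ twice under the integral sign. Using (4) and $W_y(x,0)=0$, we obtain at $\alpha_0$

$$\overline M{}'=\int_0^1w\dot Y\,dx,\qquad \overline M{}''=\int_0^1w\ddot Y\,dx+\int_0^1\dot\xi^{\,2}\,W_y(x,Y_0(x))\,dx.$$

By reflection, the normal derivative of $h$ vanishes on the base. By Lemma 2, $h$ increases with $x$ along the base, whereas $Y_0$ decreases. Hence $h_y\le0$ there. Since $W=\alpha_0^2h^2/\sinh^2(\alpha_0y)$, we also have $W_y\le0$ on the base. Lemma 3 now gives

$$(\alpha\overline M)''(\alpha_0)\le\int_0^1w\ddot\rho\,dx<0.$$

Thus the continuous function $m$ is touched from above at every point by a function with negative second derivative. The difference between $m$ and an affine function can then have no interior local minimum, so $m$ is strictly concave.

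By (6), $\rho=\rho_0+O(\alpha^2)$ uniformly as $\alpha\to0$, where $\coth\rho_0=\mu$. Comparison with rectangles gives $\min\rho\le m\le\max\rho$, and so $m=\rho_0+O(\alpha^2)$. Strict concavity now implies that $m$ strictly decreases. Therefore $1/m$ is positive, strictly increasing, and convex, and the assertion about $2\alpha/m(\alpha)$ follows.

## §2. Proportional systems of cells

The next result plays the role of the covering theorem of Solynin and Zalgaller [3, Theorem 4]. As in their proof, we vary the direction of a line through one vertex and argue by continuity. We keep the ratio of area to angle fixed, however, and do not require the system to close up.

**Theorem 2.** *Let $P$ be a polygon of area $A$, and let $\mu=1+A/(2\pi)$. Then there are pairwise disjoint cells $E_1,\dots,E_k$ in $\mathbf D\setminus P$, with bases on distinct sides of $P$, whose angles satisfy $\sum\theta_i\ge2\pi$.*

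*Proof.* Choose a closed hyperbolic disk $K\supset P$ whose boundary meets $P$ at a single vertex $v$. We work in the Klein model, with $K$ centered at the origin.

All lines are oriented. The *exit point* of a line meeting $K$ is its last point in $K$. The walls of a cell lie on two lines, directed from the apex toward the base. The cell is to the left of its *first* line and to the right of its *last* line.

Call a cell *admissible* if it is disjoint from $P$ and its base lies on a side of $P$. Such a cell meets $\partial K$ in an open arc, which runs counterclockwise from the exit point of the first line to that of the last. This arc does not contain $v$.

*1. Cells with a given first line.* Suppose that $L$ meets $P$ and that $P$ has points strictly to the left of $L$. Picture $L$ as pointing upward. Take a thin open strip along its left side that contains no vertices, and let $e$ be the uppermost side of $P$ crossing the strip.

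An admissible cell with first line $L$ contains all points of $K$ that lie above its base in a sufficiently thin strip. Its base therefore lies on $e$ and starts at $e\cap L$. This determines $\psi_1$. Rewrite (2) as

$$\cosh\ell-1=\frac{2(\tan\psi_1+\tan\psi_2)}{\cot\frac{\gamma+\theta}2+\cot\frac{\gamma-\theta}2}.$$

We see that $\ell$ increases from 0 to $\infty$ as $\psi_2$ increases from $-\psi_1$ to $\pi/2$. The corresponding cells are nested: if two of their second walls met, they would form with the line of $e$ a triangle with angle sum greater than $\pi$. For small $\ell$, the cell lies in the strip and is admissible. Hence there is a unique *maximal* admissible cell with first line $L$.

We shall use the following observation.

$(*)$ *Let $E$ and $E'$ be admissible, and let the last line $L'$ of $E$ be the first line of $E'$. Then $E$ is maximal if and only if their bases lie on different sides.*

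Indeed, if the bases lie on the same side, a slight enlargement of $E$ meets $K$ only in $E$, $E'$, and their common wall. Since $P$ is the closure of its interior, this enlargement is admissible. Conversely, if $E$ has an admissible enlargement, then its side is also the uppermost side for $L'$.

*2. Chains.* Let $L^0$ be the tangent to $K$ at $v$ with $K$ on its left. For $0\le t\le\pi$, let $L^t$ be obtained by turning $L^0$ clockwise about $v$ through the angle $t$. All these lines have exit point $v$.

Start with $L_0=L^t$. Let $E_i$ be the maximal admissible cell with first line $L_{i-1}$, and let $L_i$ be its last line. Stop at the first index $k\ge0$ for which one of the following holds:

(a) no point of $P$ lies strictly to the left of $L_k$;

(b) the arcs $E_i\cap\partial K$, $i\le k$, have total angular measure $2\pi$.

These arcs follow one another from $v$ and never contain $v$, so their total measure cannot exceed $2\pi$.

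An intermediate line $L_i$ has points of $P$ on both sides and hence meets the interior of $P$. Its segment from its last point in $P$ to its exit point is a crosscut of the simply connected domain $\operatorname{int}K\setminus P$. This crosscut lies on the boundaries of both $E_i$ and $E_{i+1}$, and it separates their parts in $\operatorname{int}K$. Consecutive crosscuts are disjoint, so the regions they cut off are nested.

It follows that the cells are pairwise disjoint within $K$ and that their bases occur in order along $\partial P$, from $v$ back to $v$. By $(*)$, the bases lie on distinct sides. In particular, the process stops. We call the result the *chain* of $t$.

*3. The finite set $\{L_0,\dots,L_k\}$ depends continuously on $t$ in the Hausdorff sense.* Let $t_\nu\to t$. Pass to a subsequence along which the sides used and the stopping condition are fixed, and all lines, bases, and angles converge.

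Suppose that a cell degenerates, that is, one of $\ell$, $\gamma$, $\cos\psi_1\cos\psi_2$ tends to zero. By (2), in the limit $\gamma=0$ and $\ell\cos\psi_1=0$. Its first and last lines therefore have the same oriented limit. Its arc on $\partial K$ lies on one side of a fixed chord, so this arc shrinks to a point. Discard all such cells.

The remaining cells converge to consecutive admissible cells, starting from $L^t$, with bases on distinct sides. The stopping condition passes to the limit. By $(*)$, all limit cells but the last are maximal. The last is maximal too: an admissible enlargement would have base points to the left of the last line in case (a), and would contain $v$ in case (b). Neither condition can hold at an earlier index, because a further admissible cell follows. The limit is thus the chain of $t$, which proves the continuity.

*4. Disjointness outside $K$.* Let $\omega_i$ be the angular measure of the arc of $E_i$ on $\partial\mathbf D$. Take an initial part $E_1,\dots,E_l$ of a chain, possibly replacing $E_l$ by a smaller admissible cell with the same first line. We claim that these cells are pairwise disjoint if $\sum\omega_i\le2\pi$.

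Lift their parts outside $K$ to the universal covering of $\mathbf D\setminus K$. They become adjacent regions between successive lifted rays. At each of its two ends, the last ray has polar angle at most $2\pi$ greater than the first ray. Distinct lines meet at most once, and then transversally. Hence the last ray does not cross the translate of the first ray by $2\pi$. The projection is therefore injective on the union of these regions, as claimed.

*5. Choice of a chain.* Suppose first that $\sum\omega_i\ge2\pi$ for some $t$. Truncate this chain as in step 4 so that $\sum\omega_i=2\pi$. The cells are disjoint, and the first and last lines have the same endpoint on $\partial\mathbf D$.

Let $B_R$ be the disk of large hyperbolic radius $R$ about the origin, and let $\Lambda_i$ be the length of $E_i\cap\partial B_R$. Then $\sum\Lambda_i=2\pi\sinh R+o(1)$. By the Gauss–Bonnet formula, $E_i\cap B_R$ has area $\Lambda_i\coth R-\mu\theta_i+o(1)$. Adding these areas, we get

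$$2\pi\cosh R-\mu\sum\theta_i+o(1)\le2\pi(\cosh R-1)-A.$$

Thus $\sum\theta_i\ge2\pi$.

Now suppose that $\sum\omega_i<2\pi$ for every $t$. Then every chain consists of disjoint cells. If a chain stops by (b), then $L_k=L^{t'}$ for some $t'$, and the inequality $\sum\omega_i<2\pi$ forces $t'>t$. Consequently, under either stopping condition,

$(**)$ *an interior point of $P$ strictly to the right of $L_0$ is strictly to the right of $L_k$.*

Let $\mathcal L$ be the set of those $t$ for which some interior point of $P$ lies strictly to the left of all of $L_0,\dots,L_k$. Define $\mathcal R$ in the same way with "right" in place of "left". By step 3, both sets are open in $[0,\pi]$. Clearly, $0\notin\mathcal R$ and $\pi\notin\mathcal L$.

These sets are disjoint. Indeed, suppose that interior points $z$ and $z'$ of $P$ lie, respectively, strictly to the left and strictly to the right of all lines of one chain. Then (b) holds. Every point of $\partial K$ is thus the exit point of a line through the apex of some cell, lying between its first and last lines. Each such line also has $z$ on its left and $z'$ on its right. All the exit points then lie on one side of the line $zz'$, which is impossible.

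Since $[0,\pi]$ is connected, some $t$ belongs to neither set. Consider its chain, and let $z$ be an interior point of $P$ on none of the lines $L_i$. The point $z$ is to the left of one of these lines and to the right of another. By $(**)$, there is an index $i$ such that $z$ is to the left of $L_{i-1}$ and to the right of $L_i$. Since $z\notin E_i$, it lies in the triangle that defines $E_i$. Comparing areas, we obtain

$$(\mu-1)\sum\theta_i\ge A=2\pi(\mu-1).$$

This completes the proof.

## §3. The isoperimetric inequalities

**Theorem 3.** *Let $P$ be a polygon with at most $n$ sides, $n\ge3$, and let $P_*$ be the regular $n$-gon of the same area. Then*

$$\operatorname{cap}P\ge\operatorname{cap}P_*,$$

*with equality only if $P$ is congruent to $P_*$.*

*Proof.* Let $A$ be the area, and put $\mu=1+A/(2\pi)$. The rays from the center of $P_*$ through its vertices divide its exterior into $n$ symmetric cells of angle $2\pi/n$. By symmetry, $\operatorname{cap}P_*=nC(2\pi/n)$.

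Take the cells of Theorem 2, and put $\theta_i=0$ for $k<i\le n$. The potential $u$ of $P$ is a competitor for the capacity of each cell. By Lemma 1 and Theorem 1,

$$\operatorname{cap}P\ge\sum_{i=1}^k\iint_{E_i}|\nabla u|^2\,dxdy\ge\sum_{i=1}^k\operatorname{cap}E_i\ge\sum_{i=1}^nC(\theta_i)\ge nC(2\pi/n).$$

Suppose that equality holds. Then $k=n$, and all cells are symmetric of angle $2\pi/n$. They fill $\mathbf D\setminus P$ up to a null set. Moreover, $u$ is the extremal function of each cell, so $u<1$ on the open walls. These walls therefore miss $P$, and $\partial P$ is the union of the bases.

Each base is then a whole side. At each vertex, the exterior of $P$ is filled by the two adjacent cells. Thus $P$ has $n$ equal sides and $n$ equal angles, and the proof is complete.

**Remark.** Let $Q$ be a Euclidean polygon with vertices $z_k$ and logarithmic capacity $d(Q)$. As $r\to0$, the hyperbolic polygon $P_r$ with vertices $rz_k$ has area asymptotic to $4r^2$ times the Euclidean area of $Q$, and

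$$\frac1{\operatorname{cap}P_r}=-\frac1{2\pi}\log\bigl(r\,d(Q)\bigr)+o(1).$$

Hence Theorem 3 contains the inequality of [3] as a limiting case.

For the perimeter problem, we need a one-dimensional form of Dubinin's dissymmetrization [9]. We include its proof.

**Lemma 4.** *Let $a>0$, $\lambda_1,\dots,\lambda_n\ge0$, and $\sum\lambda_i\le2na$. Then there are continuous piecewise linear functions $f_i:[0,\lambda_i]\to[0,a]$, with slopes $\pm1$ and with $f_i(0)=f_i(\lambda_i)=0$, which together take almost every value at most $2n$ times.*

*Proof.* We use induction on $n$ and require in addition that $f_i$ attain the value $\min(\lambda_i/2,a)$. If all $\lambda_i\le2a$, take the tent functions $f_i(s)=\min(s,\lambda_i-s)$.

Otherwise, we may assume that $\lambda_1<2a<\lambda_n$. Apply the induction hypothesis to

$$\lambda_2,\ \dots,\ \lambda_{n-1},\ \lambda_n-2a+\lambda_1.$$

The last of the resulting functions attains $\lambda_1/2$. At such a point, insert an ascent to $a$ followed by a descent to $\lambda_1/2$. Take the tent function for $f_1$. The inserted piece and $f_1$ together take almost every value in $[0,a]$ twice, which completes the induction.

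**Theorem 4.** *Let $P$ be a polygon with at most $n$ sides, $n\ge3$, and let $P^*$ be the regular $n$-gon of the same perimeter. Then*

$$\operatorname{cap}P\le\operatorname{cap}P^*,$$

*with equality only if $P$ is congruent to $P^*$.*

*Proof.* Suppose that $P$ is not congruent to $P^*$. Its convex hull $\widehat P$ has at most $n$ sides, and it has smaller perimeter unless $\widehat P=P$. Among polygons with at most $n$ sides and a given area, the regular $n$-gon alone has the least perimeter (see [11, §3]). Hence $\widehat P$ has smaller area than $P^*$.

Let $\ell_i$ and $\beta_i$ be the side lengths and turning angles of $\widehat P$, supplemented by zeros to make $n$ of each. Let $\ell$ and $\beta$ be those of $P^*$. The sum of the turning angles is $2\pi$ plus the area, so

$$\sum\ell_i\le n\ell,\qquad\sum\beta_i<n\beta.\tag{12}$$

Lemma 4 provides functions $f_i:[0,\ell_i]\to[0,\ell/2]$ and $g_i:[0,\beta_i]\to[0,\beta/2]$.

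The outer normals at the ends of the sides divide the exterior of a convex polygon into half-strips over the sides and sectors at the vertices. Let $t$ be the distance to the polygon. The metrics of these pieces are, respectively,

$$dt^2+\cosh^2t\,ds^2\qquad\text{and}\qquad dt^2+\sinh^2t\,d\phi^2.$$

Write the potential of $P^*$ as $u_1(s,t)$, $0\le s\le\ell/2$, on one half of a half-strip, and as $u_2(\phi,t)$, $0\le\phi\le\beta/2$, on the adjacent half of a sector. Here $s$ and $\phi$ are measured from the common ray, so $u_1(0,t)=u_2(0,t)$. By symmetry, $\operatorname{cap}P^*$ is $2n$ times the sum of the Dirichlet integrals of $u_1$ and $u_2$.

Outside $\widehat P$, define a function equal to $u_1(f_i(s),t)$ on the $i$th half-strip and to $u_2(g_i(\phi),t)$ on the $i$th sector. The pieces agree on their common rays. The resulting function is locally Lipschitz, tends to 1 at $\widehat P$, and tends to 0 at $\partial\mathbf D$.

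The substitutions are piecewise isometries, and almost every value of $s$ or $\phi$ is used at most $2n$ times. By the strict inequality in (12), a set of values of $\phi$ of positive measure is used fewer than $2n$ times. The Dirichlet integral of our function is therefore less than $\operatorname{cap}P^*$. By the Dirichlet principle,

$$\operatorname{cap}P\le\operatorname{cap}\widehat P<\operatorname{cap}P^*.$$

This proves the theorem.
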